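\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,times}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{abstract}
Let $D=\{\|F\|^2<1\}$ be a smoothly bounded domain in $\C^n$, with $F$ holomorphic near $\overline D$. We prove that the Kobayashi distance of $D$ is Gromov hyperbolic if and only if all holomorphic annuli in $D$ can be crossed at bounded cost, and if and only if it obeys a formula of Balogh--Bonk type. We deduce that a domain $\{|w|^2+\|G(z)\|^2<1\}$ in $\C^3$ is Gromov hyperbolic exactly when its boundary points are h-extendible. In $\C^4$ the problem becomes Diophantine. For a nonsingular ternary form $f$ and $m>\deg f$, the domain $\{|w|^2+|f(z)|^2+\|z\|^{2m}<1\}$ is Gromov hyperbolic exactly when the equation $f=1$ has a nonconstant solution in polynomials.
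\end{abstract}
\title[Gromov hyperbolicity, annuli and polynomial curves]{Gromov hyperbolicity of the Kobayashi metric, holomorphic annuli and polynomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The Kobayashi distance of a domain is built from holomorphic discs, whereas Gromov hyperbolicity concerns large configurations of points. One would like to decide from the boundary of the domain when this distance is hyperbolic. Z.M.~Balogh and M.~Bonk \cite{BB} treated strictly pseudoconvex domains. They turned sharp estimates of the infinitesimal metric into a formula for the distance, exact up to a bounded error, from which hyperbolicity follows. F.~Bertrand \cite{Be} carried this scheme over to almost complex manifolds of dimension four, and F.~Bertrand and H.~Gaussier \cite{BG} obtained hyperbolicity in all dimensions.

For weakly pseudoconvex domains, attention has centered on finite type. A.~Zimmer \cite{Zi} proved that a smoothly bounded convex domain is Gromov hyperbolic if and only if it has finite type, and A.D.~Sarkar \cite{Sa} extended this to $\C$-convex domains. Finite type also suffices in $\C^2$ (M.~Fiacchi \cite{Fi}) and in Levi corank one (Zhang \cite{Zh}). Recently A.~Edigarian \cite{Ed} showed that it does not suffice in general: the domain
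$$\{|w|^2+|z_1z_2(z_1-z_2)|^2+|z_1|^8+|z_2|^8<1\}\subset\C^3$$
is not Gromov hyperbolic, because it contains large pieces of the product of a disc with a hyperbolic cubic curve. The question is now what separates the hyperbolic domains of finite type from the others.

We answer it for domains defined, as this example is, by a sum of squares. A bounded domain $D\subset\C^n$, $n\ge2$, is a {\it sum of squares domain} if $D=\{\rho<0\}$ with $\rho=\|F\|^2-1$, where $F$ is a holomorphic map from a neighborhood of $\overline D$ to some $\C^N$ and $d\rho\ne0$ on $\partial D$. Such a domain is pseudoconvex and of finite type. No assumption is made on convexity or on the rank of the Levi form.

\medskip
\noindent{\bf Theorem A}. {\it For a sum of squares domain $D$ with Kobayashi distance $d_D$, the following are equivalent.
\begin{enumerate}
\item The metric space $(D,d_D)$ is Gromov hyperbolic.
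\item There is a constant $C$ such that, for all $p,q\in D$,
$$\left|\,d_D(p,q)-\log\frac{\mu(p,q)}{\sqrt{\delta(p)\delta(q)}}\,\right|\le C.$$
\item There is a constant $C$ such that $d_D(u(1),u(e^T))\le C$ for every $T\ge0$ and every holomorphic map $u:A_T\to D$.
\item There are constants $L\geq 2$ and $C$ such that, for all $x\in\partial D$ and all small $s>0$, the box $Q(x,s)$ has diameter at most $C$ for the Kobayashi distance of $Q(x,Ls)$.
\end{enumerate}}
\medskip

Here $\delta=-\rho$ and $A_T=\{e^{-1}<|\zeta|<e^{T+1}\}$. We put
$$\sigma(z,z')=|1-\langle F(z),F(z')\rangle|,\qquad \mu(p,q)=\inf_\gamma\ \max_{z,z'\in\gamma}\sigma(z,z'),$$
where $\gamma$ runs over the paths from $p$ to $q$ in $D$. The {\it box} $Q(x,s)$ is the connected component containing $x$ of
$$\{z:\ |\omega_x(z)|<s,\ \|F(z)-F(x)\|^2<s\},\qquad \omega_x=\langle F-F(x),F(x)\rangle .$$

Condition (3) says that long annuli are the only obstruction to hyperbolicity. Condition (4) is local and can be tested. We test it on the Hartogs domains
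$$D_G=\{(w,z):|w|^2+\|G(z)\|^2<1\},$$
which are bounded versions of J.J.~Kohn's special domains \cite{Ko}. In $\C^3$ we obtain a complete classification.

\medskip
\noindent{\bf Theorem B}. {\it A sum of squares domain $D_G\subset\C^3$ is Gromov hyperbolic if and only if, for every $a$ with $\|G(a)\|<1$, there are holomorphic coordinates $(z_1,z_2)$ centered at $a$ and positive integers $m_1,m_2$ such that, near $a$,
$$\|G-G(a)\|\asymp|z_1|^{m_1}+|z_2|^{m_2}.$$}

This condition means that every boundary point is h-extendible \cite{Yu} (Remark \ref{remh}), as is the case in all the positive results quoted above for domains in $\C^n$. One dimension higher, the answer is of a different nature.

\medskip
\noindent{\bf Theorem C}. {\it Let $f$ be a homogeneous polynomial of degree $k$ on $\C^n$, $n\ge3$, with $df\ne0$ away from the origin. Let $m>k$ be an integer and
$$D_f=\{(w,z)\in\C^{n+1}:|w|^2+|f(z)|^2+\|z\|^{2m}<1\}.$$
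\begin{enumerate}
\item If $f\circ P\equiv1$ for some nonconstant polynomial map $P:\C\to\C^n$, then $D_f$ is Gromov hyperbolic.
\item The converse holds if $n=3$. It holds in any dimension if the hypersurface $V=\{f=0\}\subset\PP^{n-1}$ is Kobayashi hyperbolic.
\end{enumerate}}
\medskip

For $n=3$ and $k\ge4$, the domain $D_f$ is thus hyperbolic when $f=z_1^k+z_2^k+z_3^k$, and not hyperbolic when $f$ is very general (Corollary \ref{corf}). Yet all these domains are strictly pseudoconvex off one circle, along which the D'Angelo type is $2m$ and the Catlin multitype is $(1,2k,2k,2k)$. So these invariants do not determine hyperbolicity, and an arbitrarily small change of the coefficients of $f$ can destroy it. To our knowledge, Theorem C gives the first Gromov hyperbolic domains of finite type with a boundary point that is not h-extendible. The map $F$ is used throughout, and we make no claim about finite type domains that are not defined by a sum of squares.

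Section 1 collects elementary facts on boxes. Theorems B and C are derived from Theorem A in Section 2, and Theorem A is proved in Section 3.

\section{Preliminaries}

We write $\Delta_r=\{|\zeta|<r\}$, $\Delta=\Delta_1$, and $\B$ for the unit ball in any dimension. The letter $C$ and the symbols $O(\cdot)$ and $\asymp$ refer to constants that depend only on the fixed data.

\subsection{The Kobayashi distance and Gromov products}
The Kobayashi distance $d_X$ of a complex manifold $X$ is the integrated form of the Kobayashi--Royden metric $K_X$. It is infinite between distinct components. We normalize it so that
$$\cosh d_\B(a,b)=\frac{|1-\langle a,b\rangle|}{\sqrt{(1-\|a\|^2)(1-\|b\|^2)}}.$$
The diameter of a set {\it in} $X$ is its diameter for $d_X$. By Harnack's inequality, a nonnegative pluriharmonic function $v$ on a connected $X$ satisfies $v(p)\le e^{2d_X(p,q)}v(q)$.

Fix $o\in D$ and put $(p|q)=\frac12(d_D(o,p)+d_D(o,q)-d_D(p,q))$. The space $(D,d_D)$ is {\it Gromov hyperbolic} if
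\begin{equation}\label{gro}
(p|q)\ge\min\{(p|z),(z|q)\}-C\qquad(p,q,z\in D).
\end{equation}
This property does not depend on the base point \cite{GH}.

\subsection{Boxes}
Let $D$ be a sum of squares domain. We work in a neighborhood of $\overline D$ in which $\overline D=\{\rho\le0\}$. The function $\sqrt\sigma$ satisfies the triangle inequality on $\overline D$ \cite[Proposition 5.1.2]{Ru}. Moreover $\sigma(p,p)=\delta(p)$ and
\begin{equation}\label{sig}
2\sigma(p,q)\ge\delta(p)+\delta(q)+\|F(p)-F(q)\|^2 .
\end{equation}
For $p,q\in D$ and $d=d_\B(F(p),F(q))\le d_D(p,q)$, the geometry of the ball gives
\begin{equation}\label{ball}
\sigma(p,q)\le e^{d}\sqrt{\delta(p)\delta(q)},\qquad |\log\delta(p)-\log\delta(q)|\le2d .
\end{equation}

Let $x\in\partial D$. Since $|\omega_x|=\sigma(x,\cdot)$, inequality (\ref{sig}) shows that a connected subset of $\overline D$ on which $\sigma(x,\cdot)<s/2$ lies in $Q(x,s)$ as soon as it meets it. If $x$ is the boundary point nearest to $p\in D$, then $\sigma(x,\cdot)\le C\delta(p)$ on the segment $[x,p]$. Hence, for small $s$,
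\begin{equation}\label{inbox}
E\subset D\text{ connected},\quad p\in E,\quad \sigma(p,\cdot)\le s\text{ on }E\quad\Longrightarrow\quad E\subset Q(x,Cs).
\end{equation}

\begin{lem}\label{holder}
There is $\theta>0$ such that $\|z-x\|\le Cs^\theta$ for $x\in\partial D$, $s$ small and $z\in Q(x,s)$.
\end{lem}
\begin{proof}
The fibers of $F$ that meet $\overline D$ are compact analytic sets, hence finite. Near a given boundary point, each coordinate $z_i$ therefore satisfies a monic equation, of degree $l$ say, whose coefficients are holomorphic functions of $F$. If $\|F(z)-F(x)\|^2<s$, then $z_i$ is within $Cs^{1/2l}$ of one of the $l$ roots of the equation with coefficients frozen at $F(x)$. A path starting at $x$ along which this holds has diameter $O(s^{1/2l})$. We conclude by compactness of $\partial D$.
\end{proof}

\subsection{Translations along the normal}
We have $\rho=2\Re\omega_x+\|F-F(x)\|^2$. Let $\nu_x$ be the inner normal vector at $x$, scaled so that $d\omega_x(\nu_x)=-1$ at $x$. For $z$ near $x$ and small $t\in\C$, Taylor's formula gives
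\begin{equation}\label{tay}
\delta(z+t\nu_x)=\delta(z)+2\Re(\lambda t)+O(|t|^2),\qquad\lambda=1+O(\|z-x\|).
\end{equation}

\begin{lem}\label{push}
The following hold for $s$ and $r_0$ small enough.
\begin{enumerate}
\item $Q(x,s)+t\nu_x\subset Q(x,4s)$ for $|t|\le2s$, and $Q(x,s)+2s\nu_x\subset D$.
\item If $z\in D$, $\|z-x\|\le r_0$ and $0\le t\le r_0$, then
$$d_D(z,z+t\nu_x)\le\tfrac12\log(1+t/\delta(z))+\log4 .$$
\item $d_D(o,p)=\frac12\log(1/\delta(p))+O(1)$ for $p\in D$.
\end{enumerate}
\end{lem}
\begin{proof}
On $Q(x,s)$, translation by $t\nu_x$ changes $\omega_x$ by $-t+o(t)$ and $F$ by $O(t)$, by Lemma \ref{holder}. Also $\delta>-3s$ there. With (\ref{tay}) this proves (1).

For a large constant $M$, put $\psi(t)=\delta(z)+2\Re(\lambda t)-M|t|^2$. By (\ref{tay}), the map $t\mapsto z+t\nu_x$ sends the disc $\{\psi>0\}$ into $D$. In this disc the distance $d$ from $0$ to $t$ satisfies
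$$\cosh d=\frac{|\delta(z)+\lambda t|}{\sqrt{\psi(0)\psi(t)}}.$$
For $0\le t\le r_0$ we have $|\lambda|\le 2$ and $\psi(t)\ge\delta(z)+t$, which gives (2).

The upper bound in (3) follows from (2) with $t=r_0$, and the lower bound from (\ref{ball}).
\end{proof}

\subsection{Tame sequences}
\begin{defi}
Let $E_j(L)$, $L\ge1$, be open sets increasing with $L$. The sequence is {\it tame} if there are $L$ and $C$ such that $E_j(1)$ has diameter at most $C$ in $E_j(L)$ for all large $j$.
\end{defi}

We apply this to $E_j(L)=Q(x_j,Ls_j)$. Condition (4) of Theorem A holds if and only if every sequence of boxes with $s_j\to0$ has a tame subsequence. Indeed, if (4) fails, it fails with $L=C=j$ for some $x_j$ and some $s_j\le j^{-2}$.

The next lemma is a version of D.~Catlin's polydisc construction \cite{Ca}.

\begin{lem}\label{poly}
Let $\omega_j\to\omega$ and $\Phi_j\to\Phi$ be uniformly convergent sequences of holomorphic maps from a neighborhood of $0\in\C^n$ to $\C$ and to $\C^N$, all vanishing at $0$. Assume that $d\omega(0)\ne0$, that $d\Phi(0)$ has rank at least $n-1$, and that $0$ is an isolated zero of $\Phi$. Let $0<r_j'\le r_j\to0$. Then the components $E_j(L)$ containing $0$ of the sets $\{|\omega_j|<Lr'_j,\ \|\Phi_j\|<Lr_j\}$ form a tame sequence.
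\end{lem}
\begin{proof}
For fixed $L$ the sets $E_j(L)$ shrink to $0$. Choose $n-2$ components $\xi_j$ of $\Phi_j$ and a linear function $y$ such that $(\omega_j,\xi_j,y)$ converges to a coordinate system. In these coordinates put $H_j(y)=\Phi_j(0,0,y)$. Then $\Phi_j=H_j(y)+O(|\omega_j|+\|\xi_j\|)$, so $\|H_j(y)\|\le Cr_j$ on $E_j(1)$.

The limit of $H_j$ is not identically zero, and in a suitable basis of $\C^N$ none of its components is. Near $0$, each component of $H_j$ is then uniformly comparable in modulus to a monic polynomial of bounded degree. Let $\tau_j=\sup_{E_j(1)}|y|$. The connected set $y(E_j(1))$ meets every circle $|y|=t<\tau_j$. It therefore contains a point at distance at least $\tau_j/C$ from all the roots. Comparing with the value at this point, we get $\|H_j\|\le Cr_j$ for $|y|<2\tau_j$.

So $E_j(1)$ lies in the polydisc with radii $(r_j',r_j,\dots,r_j,\tau_j)$, and the polydisc with twice these radii lies in $E_j(L)$ for a fixed $L$.
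\end{proof}

\section{Gromov hyperbolicity of Hartogs domains}

In this section we assume Theorem A and prove Theorems B and C.

\subsection{Reduction to the base}
Let $D_G$ be a sum of squares domain, with $F=(w,G)$. Denote by $U(a,r)$ the component containing $a$ of $\{\|G-G(a)\|<r\}$. A sequence $U(a_j,r_j)$ is called tame if $U(a_j,Lr_j)$ is tame in the above sense.

\begin{lem}\label{base}
\begin{enumerate}
\item If $D_G$ is Gromov hyperbolic and $\|G(a_0)\|<1$, there are $L\ge2$ and $C$ such that, for $a$ near $a_0$ and $r$ small,
\begin{equation}\label{U}
U(a,r)\text{ has diameter at most }C\text{ in }U(a,Lr).
\end{equation}
\item Suppose that each point $a_0$ with $\|G(a_0)\|\le1$ and $\dim\ker dG(a_0)\ge2$ has the following properties: $\|G(a_0)\|<1$, and every sequence $U(a_j,r_j)$ with $a_j\to a_0$ and $r_j\to0$ has a tame subsequence. Then $D_G$ is Gromov hyperbolic.
\end{enumerate}
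\end{lem}
\begin{proof}
Let $x=(w_0,a)\in\partial D_G$ with $|w_0|$ bounded below. Since
$$\overline{w_0}(w-w_0)=\omega_x-\langle G(z)-G(a),G(a)\rangle,$$
we may use $(\omega_x,z)$ as coordinates. In them
$$\Delta_{s/C}\times U(a,\sqrt{s/C})\subset Q(x,s)\subset\Delta_s\times U(a,\sqrt s).$$
The Kobayashi distance of a product is the maximum of the distances of the factors. So at such points condition (4) is equivalent to (\ref{U}).

It remains to consider $x_j\to(w_0,a_0)$ with $\dim\ker dG(a_0)\le1$. Then $Q(x_j,s_j)$ is tame by Lemma \ref{poly}, applied to $\omega_{x_j}$ and $F-F(x_j)$ with $r_j'=s_j$ and $r_j=\sqrt{s_j}$.
\end{proof}

The sets $U(a,r)$ do not change when a constant is added to $G$, so we may normalize $G(a_0)=0$ when studying them. By Lemma \ref{holder} they shrink uniformly to $a$ as $r\to0$.

\subsection{Two obstructions}
The first obstruction comes from a function without zeros and is valid in any dimension.

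\begin{lem}\label{unit}
Assume that $G(0)=0$. Let $\psi$ be a linear combination of the components of $G$, with a holomorphic factorization $\psi=\psi_1\psi_2$ near $0$. Suppose that there are $\eta>0$ and paths $\gamma_j$ from $a_j$ to $b_j$, shrinking to $0$, such that $c_j=|\psi(a_j)|>0$ and
$$\operatorname{diam}G(\gamma_j)=O(c_j^{1+\eta}),\qquad|\psi_2(b_j)|\ge2|\psi_2(a_j)|.$$
Then (\ref{U}) fails near $0$.
\end{lem}
\begin{proof}
Assume (\ref{U}). After multiplication by constants, $|\psi_1|,|\psi_2|\le1$ near $0$ and $|\psi-\psi(a_j)|\le\|G-G(a_j)\|$. For $r\le c_j/2$ we then have $c_j/2\le|\psi_2|\le1$ on $U(a_j,r)$. Let $M(r)$ and $m(r)$ be the supremum and infimum of $\log|\psi_2|$ on this set, and let $\Omega(r)=M(r)-m(r)$. Thus $\Omega(r)\le\log(2/c_j)$.

If $Lr\le c_j/2$, the function $M(Lr)-\log|\psi_2|$ is nonnegative and pluriharmonic on $U(a_j,Lr)$. Harnack's inequality and (\ref{U}) give
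$$\Omega(r)\le M(Lr)-m(r)\le e^{2C}\bigl(M(Lr)-M(r)\bigr)\le e^{2C}\bigl(\Omega(Lr)-\Omega(r)\bigr).$$
So $\Omega(Lr)\ge(1+e^{-2C})\Omega(r)$. By hypothesis $\Omega(r)\ge\log2$ for some $r=O(c_j^{1+\eta})$. From this radius we can iterate $\eta\log(1/c_j)/\log L-O(1)$ times. The result is a lower bound for $\Omega(c_j/2)$ by a positive power of $1/c_j$, which is absurd since $c_j\to0$.
\end{proof}

The second obstruction comes from a cusp. Let $2\le\alpha<\beta$ be coprime integers. Give $z_1$ the weight $\beta$ and $z_2$ the weight $\alpha$, and put
$$h=z_1^\alpha-z_2^\beta,\qquad [z]=\max(|z_1|^{1/\beta},|z_2|^{1/\alpha}),\qquad\Lambda_t(z)=(t^\beta z_1,t^\alpha z_2).$$

\begin{lem}\label{cusp}
Suppose that $G=h^kv+O([z]^{l+1})$ near $0\in\C^2$, where $k\ge1$, $v\in\C^N\setminus\{0\}$ and $l=k\alpha\beta$. Then (\ref{U}) fails near $0$.
\end{lem}
\begin{proof}
Take a linear combination $\psi=h^k+O([z]^{l+1})$ of the components of $G$. For a small constant $c_0\le1$ and for small $\eps>0$, put
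$$E_\eps=\{[z]<c_0/\eps,\ |\eps^{-l}\psi(\Lambda_\eps z)-1|<1/4\},\qquad R=\eps^{-1/(2l+2)}.$$
On $E_\eps\cap\{[z]\le R\}$ we have $|h^k-1|<1/4+O(\eps^{1/2})<1/2$. Let $\chi$ be the principal $l$-th root of $h^k$ there. Then $\Psi(z)=\Lambda_{1/\chi(z)}(z)$ maps this set holomorphically to $Y=\{h^k=1\}$, and it changes $[z]$ by a factor between $1/2$ and $2$. The curve $Y$ consists of $k$ copies of $\{h=1\}$. Each has genus $(\alpha-1)(\beta-1)/2\ge1$ and one puncture, so it is complete hyperbolic and of infinite diameter.

We claim that there is $c>0$, independent of $\eps$, such that every holomorphic disc $\phi:\Delta\to E_\eps$ with $[\phi(0)]\le R^{1/4}$ satisfies $[\phi]<R$ on $\Delta_c$. The function $\log[\phi]$ is subharmonic. Let $\mathcal O$ be the component containing $0$ of $\{[\phi]<R^{1/2}\}$. It is simply connected by the maximum principle.

Suppose that $\mathcal O$ is relatively compact in $\Delta$. Put $Y'=Y\cap\{|z_2|<R^{\alpha/3}\}$, and let $\mathcal O'$ be the component containing $0$ of $\mathcal O\cap(\Psi\circ\phi)^{-1}(Y')$. It is relatively compact in $\mathcal O$, because $[z]\asymp\max(1,|z_2|^{1/\alpha})$ on $Y$. It is simply connected, again by the maximum principle. Thus $\Psi\circ\phi$ maps a simply connected surface properly to a component of $Y'$. The lift to the universal cover is proper, hence onto, so this cover has finite degree. This is impossible, since the components of $Y'$ have positive genus for large $R$.

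Hence $\mathcal O$ contains a path from $0$ to $\{|\zeta|=1/2\}$. On this path $\log[\phi]<\frac12\log R$, while $\log[\phi]\le(2l+2)\log R$ on $\Delta$. By Beurling's projection theorem \cite[Chapter 3]{Ah}, the harmonic measure of $\partial\Delta_{1/2}$ at $\zeta$ in the complement of such a path is at most $C|\zeta|^{1/2}$. Therefore $\log[\phi(\zeta)]\le(\frac12+C|\zeta|^{1/2})\log R$, and the claim follows.

The claim gives $K_{E_\eps}\ge c\,\Psi^*K_Y$ on $\{[z]\le R^{1/4}\}$. Fix $y_0,y_1\in\{h=1\}$. As $Y$ is complete and $R\to\infty$, we get
$$\liminf_{\eps\to0}d_{E_\eps}(y_0,y_1)\ge c\,d_Y(y_0,y_1).$$
Now take $a=\Lambda_\eps y_0$ and $r=\eps^{l+1/2}$. On the image under $\Lambda_\eps$ of a fixed path from $y_0$ to $y_1$ in $Y$, the map $G$ varies by $O(\eps^{l+1})$. For small $\eps$ we thus have $\Lambda_\eps y_1\in U(a,r)$, and also $U(a,Lr)\subset\Lambda_\eps(E_\eps)$. So (\ref{U}) would bound the diameter of $\{h=1\}$.
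\end{proof}

\subsection{Domains in $\C^3$}
\begin{proof}[Proof of Theorem B]
{\it Sufficiency.} If $\|G(a)\|=1$, then $dG(a)\neq0$ because $d\rho\ne0$. By Lemma \ref{base} it is enough to consider a sequence $U(a_j,r_j)$ with $a_j\to0$ and $r_j\to0$, where
$$G(0)=0,\qquad\|G\|\asymp|z_1|^{m_1}+|z_2|^{m_2}.$$
Put $t_j=\|G(a_j)\|$ and pass to a subsequence.

If $t_j=O(r_j)$, then $U(a_j,r_j)$ lies in a polydisc with radii $(Cr_j)^{1/m_1}$ and $(Cr_j)^{1/m_2}$. The double of this polydisc lies in $U(a_j,Lr_j)$, so the sequence is tame.

Otherwise $r_j/t_j\to0$. The maps $G_j(z)=t_j^{-1}G(t_j^{1/m_1}z_1,t_j^{1/m_2}z_2)$ converge to a weighted homogeneous map $G_0$ that vanishes only at $0$. It is proper, so its fibers are finite. The rescaled points $a_j'$ converge to a point $a'$ with $\|G_0(a')\|=1$, and Euler's identity gives $dG_0(a')\ne0$. We apply Lemma \ref{poly} to $\Phi_j=G_j(a_j'+\cdot)-G_j(a_j')$, with $\omega_j$ a suitable component of $\Phi_j$ and both radii equal to $r_j/t_j$.

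\smallskip
{\it Necessity.} Assume that $G(0)=0$ and that (\ref{U}) holds near $0$. Let $m_1$ be the order of $G$ at $0$, and consider the coordinate systems in which $z_1^{m_1}$ occurs in $G$. In each of them let $m_2\ge m_1$ be the largest number such that all monomials $z_1^iz_2^l$ of $G$ satisfy $i/m_1+l/m_2\ge1$. These numbers lie in $\frac1{m_1!}\mathbb Z$. They are bounded, since $G(0,z_2)=O(|z_2|^{m_2})$ and $\|G\|$ dominates a power of $\|z\|$. We choose coordinates in which $m_2$ is maximal.

Let $G_0$ be the sum of the terms with $i/m_1+l/m_2=1$. If $G_0$ vanishes only at $0$, then $m_2$ is an integer and $\|G\|\asymp|z_1|^{m_1}+|z_2|^{m_2}$, as required. Suppose instead that $G_0$ has another zero. By homogeneity we may take it of the form $(x_0,1)$. Write $m_2/m_1=\beta/\alpha$ in lowest terms, and put $h=z_1$ if $x_0=0$ and $h=z_1^\alpha-x_0^\alpha z_2^\beta$ otherwise. Then
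$$G_0=h^kG_1,\qquad k\ge1,\qquad G_1(x_0,1)\ne0,$$
with $G_1$ weighted homogeneous.

Suppose first that $G_1$ is constant. Then $x_0\ne0$, by the definition of $m_2$. Also $\alpha\ge2$, since otherwise replacing $z_1$ by $h$ would increase $m_2$. After rescaling $z_2$, Lemma \ref{cusp} gives a contradiction.

Suppose now that $G_1$ is not constant. Choose a linear form $\lambda$ with $\lambda(G_1(x_0,1))\ne0$ and put $\psi=\lambda\circ G$. The weighted initial form of $\psi$ is $h^k\lambda(G_1)$, which has an irreducible factor other than $h$. By the Newton--Puiseux theorem, the initial form of an irreducible germ is a constant times a power of an irreducible polynomial. So $\psi$ has an irreducible factor $\psi_2$ whose initial form does not vanish at $(x_0,1)$. Let $\kappa=1/(k+1)$ and consider the paths
$$z(t)=(t^\beta(x_0+y),t^\alpha),\qquad y=\eps^\kappa(\eps/t)^{\beta m_1/k},\qquad\eps\le t\le3\eps .$$
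Along them, for a fixed vector $v$ with $\lambda(v)\neq0$,
$$G=t^{\beta m_1}\bigl(y^kv+O(y^{k+1})+O(t)\bigr)=\eps^{\beta m_1+k\kappa}\bigl(v+O(\eps^\kappa)\bigr).$$
Meanwhile $\psi_2=t^{e}(c+o(1))$ with $c\ne0$ and an integer $e\ge1$. This contradicts Lemma \ref{unit}.
\end{proof}

\begin{rem}\label{remh}
The condition of Theorem B is automatic where $dG\ne0$, so it has to be checked at finitely many points. At such a point an automorphism of the ball reduces us to $G(a)=0$. With $w=e^\xi$, the domain is locally $\{2\Re\xi+\|G\|^2+O(\|G\|^4)<0\}$. The maximization above computes the Catlin multitype $(1,2m_1,2m_2)$ and the model $\{2\Re\xi+\|G_0\|^2<0\}$. This model has finite type exactly when $G_0^{-1}(0)=\{0\}$, and finite type of the model is the definition of h-extendibility.
\end{rem}

Below, $z^{\otimes m}$ is the $m$-th tensor power of $z$. It satisfies $\|z^{\otimes m}\|=\|z\|^m$ and is an immersion away from $0$.

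\begin{ex}
In $\C^4$, h-extendibility no longer implies hyperbolicity. Let $G=(z_1^4,z_2^4,z_3^4,z_1z_2z_3^2,z^{\otimes5})$. Then $\|G\|\asymp\|z\|^4$ near $0$, and $D_G$ is strictly pseudoconvex where $z\ne0$. So all its boundary points are h-extendible. On the paths $(\eps^{5/4}t,\eps^{5/4}/t,\eps)$, $1\le t\le2$, the function $\psi=z_1z_2z_3^2$ equals $\eps^{9/2}$ and $G$ varies by $O(\eps^5)$. Lemma \ref{unit} with $\psi_2=z_1$ shows that $D_G$ is not Gromov hyperbolic.
\end{ex}

\subsection{Polynomial curves}
We use the notation of Theorem C. Thus $D_f=D_G$ with $G=(f,z^{\otimes m})$, and only the origin matters in Lemma \ref{base}. Put
$$X=\{f=1\},\qquad X(R)=X\cap\{\|z\|<R\}.$$
The manifold $X$ is connected, since its projective closure is a smooth hypersurface.

\begin{lem}\label{cross}
If there is a nonconstant polynomial map $P:\C\to X$, then there are $L_0$ and $C$ such that $X(R)$ has diameter at most $C$ in $X(L_0R)$ for all $R\ge1$.
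\end{lem}
\begin{proof}
As $t\to\infty$, the hypersurfaces $t^{-1}X=\{f=t^{-k}\}$ converge smoothly, near the unit sphere, to the cone $\{f=0\}$. The cone meets the sphere transversally in a circle bundle over $V$, which is connected because $n\ge3$. So there is $R_1>\|P(0)\|$ such that, for $t\ge R_1$, the set $X\cap\{\|z\|=t\}$ has uniformly bounded diameter in $X(2t)$.

Let $z\in X(R)$ with $\|z\|\ge R_1$, and choose $\zeta$ with $\|P(\zeta)\|=\|z\|$. Then $z$ is at bounded distance from $P(\zeta)$. Since $1+\|P(\zeta)\|\asymp(1+|\zeta|)^{\deg P}$, the map $P$ sends $\Delta_{2|\zeta|}$ into $X(CR)$. So $P(\zeta)$ is at bounded distance from $P(0)$ in $X(CR)$. Finally, $X(R_1)$ has finite diameter in some $X(R_2)$, by connectedness of $X$.
\end{proof}

\begin{proof}[Proof of Theorem C (1)]
Let $a_j\to0$ and $r_j\to0$. We pass to subsequences freely and drop the index.

Suppose that $t=\|a\|$ satisfies $r/t^m\to0$. In the variable $z/t$, the set $U(a,Lr)$ lies between the sets $E(L/2)$ and $E(L)$ of Lemma \ref{poly} formed with
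$$\omega=f-f(a/t),\qquad\Phi=z^{\otimes m}-(a/t)^{\otimes m}$$
and with radii $r/t^k\le r/t^m$. Since $df\ne0$ on the unit sphere, the sequence is tame.

Otherwise $\|a\|\le Mt$, where now $t=r^{1/m}$ and $M$ is fixed. Put $c=f(a/t)$, which is bounded, and $\eta=r/t^k\to0$. Define
$$W(L)=\{\|z\|<L,\ |f(z)-c|<L\eta\}.$$
Then $t^{-1}U(a,r)\subset W(M+1)$. Conversely, the component of $W(L)$ containing $a/t$ lies in $t^{-1}U(a,L'r)$, with $L'$ depending only on $L$ and $M$. So it suffices to bound the diameter of $W(M+1)$ in $W(L)$ for some fixed $L$.

If $c=O(\eta)$, then for each $z\in W(M+1)$ the disc $\zeta\mapsto2\zeta z$ lies in a fixed $W(L)$, and we are done. If $\eta/|c|\to0$, choose a branch of $f^{1/k}$ on $\{|f-c|<|c|/2\}$. The map $z\mapsto(f(z)-c,\,z/f(z)^{1/k})$ identifies this set with $\Delta_{|c|/2}\times X$, and under it
$$\Delta_{L\eta}\times X(\tfrac12L|c|^{-1/k})\subset W(L)\subset\Delta_{L\eta}\times X(2L|c|^{-1/k}).$$
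As $|c|^{-1/k}$ is bounded below, Lemma \ref{cross} gives the bound.
\end{proof}

For the converse we use a rescaling argument in the manner of Brody and Zalcman. Put $X_\eps=\{f=\eps\}\cap\B$.

\begin{lem}\label{bubble}
Assume that $V$ is Kobayashi hyperbolic or is a curve of positive genus, and that every polynomial map $\C\to X$ is constant. There is a constant $A$ with the following property. For each $\tau>0$ and all sufficiently small $\eps>0$, every holomorphic disc $\phi:\Delta\to X_\eps$ with $\|\phi(0)\|\ge\tau$ satisfies
\begin{equation}\label{grad}
|\nabla u(0)|\le A(1-u(0)),\qquad u=\log\|\phi\|.
\end{equation}
\end{lem}
\begin{proof}
We first prove (\ref{grad}), with some constant $A_0$, for discs $\phi$ in $\{f=0\}\cap\overline\B$ that omit the origin. Let $\hat\phi:\Delta\to V$ be the projection of $\phi$. The Laplacian $\nabla^2u$ is a constant multiple of the density of the Fubini--Study form pulled back by $\hat\phi$.

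If $V$ is hyperbolic, this density is uniformly bounded on $\Delta_{1/2}$. If $V$ is a curve of positive genus, a basis $(\vartheta_i)$ of its holomorphic $1$-forms has no common zero. Then $\nabla^2u$ is comparable to the subharmonic function $\sum|\hat\phi^*\vartheta_i/d\zeta|^2$. Since $u\le0$, Riesz's formula bounds the integral of $\nabla^2u$ over $\Delta_{3/4}$ by $C|u(0)|$. In both cases
$$0\le\nabla^2u\le C(1-u(0))\quad\text{on }\Delta_{1/2}.$$
On this disc $u$ is the sum of a Green potential, whose gradient at $0$ is $O(1-u(0))$, and a harmonic function $u_1\le0$ with $u_1(0)\ge u(0)$. Harnack's inequality for $u_1$ gives (\ref{grad}).

Put $A=A_0+1$. If the lemma fails, there are $\tau>0$, $\eps_j\to0$ and discs $\phi_j$ in $X_{\eps_j}$ with $\|\phi_j(0)\|\ge\tau$ that violate (\ref{grad}). A subsequence converges to a disc $\phi\not\equiv0$ in the cone. By the first part, $\phi$ has a zero $\zeta_0$.

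After a unitary change of variables, no coordinate of $\phi$ vanishes identically. Take a small closed disc $\Delta'$ around $\zeta_0$ in which these coordinates have no other zero. On $\Delta'$, each coordinate of $\phi_j$ is the product of a polynomial of bounded degree and a function converging to a function without zeros. Let $\zeta_j$ minimize $\|\phi_j\|$ on $\Delta'$. The minimum is positive, as $\eps_j\neq0$. It tends to $0$, and $\zeta_j\to\zeta_0$. Choose $\lambda_j\to0$ such that
$$P_j(t)=\frac{\phi_j(\zeta_j+\lambda_jt)}{\|\phi_j(\zeta_j)\|}\quad\text{satisfies}\quad\max_{|t|\le1}\|P_j(t)\|=2 .$$
Each coordinate of $P_j$ is a polynomial of bounded degree times a function tending to $1$ locally uniformly on $\C$. So a subsequence converges to a polynomial map $P$. This map is not constant, it satisfies $\|P\|\ge1$ on $\C$, and $f\circ P$ is constant.

If $f\circ P\ne0$, a multiple of $P$ maps $\C$ to $X$, contrary to our assumption. If $f\circ P=0$, then $P$ projects to a rational map to $V$, which must be constant. Then $P$ is a fixed vector times a nonconstant polynomial without zeros, which is absurd.
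\end{proof}

\begin{proof}[Proof of Theorem C (2)]
Let first $n=3$ and $k\le3$. There is a line in $\PP^2$ meeting $V$ at a single point: any other line if $k=1$, a tangent if $k=2$, and a flex tangent if $k=3$. On the corresponding plane $f$ is the $k$-th power of a linear form, so $X$ contains an affine line and there is nothing to prove.

In the remaining cases $V$ is as in Lemma \ref{bubble}. Suppose that $D_f$ is Gromov hyperbolic and that $X$ contains no polynomial curve. Fix $y_0\in X$ and a large $R$. For $r$ small, put $t=r^{1/m}/R$ and $a=ty_0$. If $X'$ is the component of $X(R/2)$ containing $y_0$, then $tX'\subset U(a,r)$. On $U(a,Lr)$ we have
$$\|z\|^m<(L+1)r,\qquad|t^{-k}f(z)-1|<LR^kr^{1-k/m}.$$
So for $r$ small enough, $z\mapsto z/f(z)^{1/k}$ maps $U(a,Lr)$ into $X(L'R)$, where $L'=2(L+1)$. This map sends $ty$ to $y$ for $y\in X'$. By (\ref{U}), the diameter of $X'$ in $X(L'R)$ is at most $C$, with $C$ independent of $R$.

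The set $X'$ contains a point of norm $R/4$. Dividing by $L'R$, we obtain a path of length at most $C+1$ in $X_\eps$, where $\eps=(L'R)^{-k}$. It joins a point of norm $1/(4L')$ to a point of norm $O(1/R)$. Fix a small $\tau$ and let $R\to\infty$. By Lemma \ref{bubble}, the differential of $\log(1-\log\|z\|)$ is bounded by $AK_{X_\eps}$ on $\{\|z\|\ge\tau\}$. Hence
$$\log\frac{1-\log\tau}{1+\log4L'}\le A(C+1),$$
which is false for small $\tau$.
\end{proof}

\begin{cor}\label{corf}
Let $n=3$. The domain $D_f$ is Gromov hyperbolic if $k\le3$, and also if $f=z_1^k+z_2^k+z_3^k$. If $k\ge4$, it is not Gromov hyperbolic for $f$ outside a countable union of proper algebraic subsets of the space of forms.
\end{cor}
\begin{proof}
The case $k\le3$ was seen above. For the Fermat form take $P(t)=(1,t,e^{i\pi/k}t)$. A nonconstant polynomial curve in $X$ projects to an irreducible curve in $\PP^2$ that meets $V$ only at the image of $t=\infty$. By a theorem of G.~Xu \cite{Xu}, a very general plane curve of degree $k$ meets every other irreducible curve in at least $k-2$ distinct points.
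\end{proof}

\section{Sharp estimates of the Kobayashi distance}

We now prove Theorem A, in the order $(4)\Rightarrow(2)\Rightarrow(1)\Rightarrow(3)\Rightarrow(4)$. Put
$$g(p,q)=\log\frac{\mu(p,q)}{\sqrt{\delta(p)\delta(q)}}.$$
This function is modeled on those of \cite{BB,BS}. The use of paths in the definition of $\mu$ is what allows $F$ to be branched.

\subsection{Lower estimate}
\begin{prop}\label{low}
On every sum of squares domain, $d_D\ge g-\log8$.
\end{prop}
\begin{proof}
Let $\gamma$ be a path from $p$ to $q$ of Kobayashi length $\ell$, and let $z\in\gamma$. By (\ref{ball}) and (\ref{sig}),
$$e^\ell\ge\frac{\sigma(p,z)\,\sigma(z,q)}{\delta(z)\sqrt{\delta(p)\delta(q)}}\ge\frac{\sigma(p,z)}{2\sqrt{\delta(p)\delta(q)}}.$$
The triangle inequality for $\sqrt\sigma$ gives $\mu(p,q)\le4\max_{z\in\gamma}\sigma(p,z)$.
\end{proof}

\subsection{Upper estimate}
\begin{proof}[Proof of $(4)\Rightarrow(2)$]
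Write $\mu=\mu(p,q)$ and note that $\delta(p),\delta(q)\le\mu$. If $\mu$ is bounded below by a fixed constant, then Lemma \ref{push} (3) gives
$$d_D(p,q)\le d_D(p,o)+d_D(o,q)\le g(p,q)+C.$$
If $\mu$ is small, (\ref{inbox}) shows that $p,q\in Q(x,s)$ for some $x\in\partial D$ and $s=C\mu$. Translation by $2Ls\nu_x$ maps $Q(x,Ls)$ into $D$. By (4), the translates of $p$ and $q$ are at bounded distance in $D$. Lemma \ref{push} (2) then gives
$$d_D(p,q)\le\tfrac12\log\Bigl(1+\frac{2Ls}{\delta(p)}\Bigr)+\tfrac12\log\Bigl(1+\frac{2Ls}{\delta(q)}\Bigr)+C\le g(p,q)+C'.$$
With Proposition \ref{low}, this proves (2).
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$]
By (2) and Lemma \ref{push} (3), we have $(p|q)=-\frac12\log\mu(p,q)+O(1)$. Concatenation of paths gives $\mu(p,q)\le4\max\{\mu(p,z),\mu(z,q)\}$, and (\ref{gro}) follows.
\end{proof}

\subsection{Annuli in a Gromov hyperbolic domain}
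Seen through $F$, the middle of a long annulus is almost a point. We will therefore be able to push it much closer to $\partial D$ without leaving $D$. Comparing the annulus with its pushed copy gives an inequality that improves itself.

For $1\le|\zeta|\le e^T$ put $\tau(\zeta)=\min\{\log|\zeta|,\,T-\log|\zeta|\}$.

\begin{lem}\label{ann}
Let $u:A_T\to D$ be holomorphic, and put $p_0=u(e^{T/2})$ and $\delta_0=\delta(p_0)$.
\begin{enumerate}
\item For $1\le|\zeta|\le e^T$ we have $\delta(u(\zeta))\asymp\delta_0$ and $\delta(u(\zeta))=\delta_0(1+O(e^{-\tau(\zeta)}))$. If $\delta_0$ is small and $x$ is the boundary point nearest to $p_0$, then also $\|u(\zeta)-x\|\le C\delta_0^\theta$.
\item For $0\le t\le T/2$, the distances $d_D(u(1),u(e^t))$ and $d_D(u(e^{T-t}),u(e^T))$ are at most $\frac12\log(2t+1)$.
\item $d_D(u(1),u(e^T))\le\log\bigl(C+2\log(1/\delta_0)\bigr)+1$.
\end{enumerate}
\end{lem}
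\begin{proof}
Let $h:A_T\to\B$ be holomorphic, with constant Laurent coefficient $h_0$. Cauchy's inequalities on the two boundary circles give
\begin{equation}\label{laur}
\|h(\zeta)-h_0\|\le2e^{-\tau(\zeta)}\qquad(1\le|\zeta|\le e^T).
\end{equation}
Apply this to $h=\varphi\circ F\circ u$, where $\varphi$ is an automorphism of $\B$ sending $F(p_0)$ to $0$. We get $\|h(\zeta)\|\le4e^{-\tau(\zeta)}$. Hence, when $\tau(\zeta)\ge3$,
$$d_\B(F(u(\zeta)),F(p_0))\le Ce^{-\tau(\zeta)}.$$
This remains true when $\tau(\zeta)<3$, because $\zeta$ is then at bounded distance in $A_T$ from $e^{T/2}$ or from a point with $\tau=3$. By (\ref{ball}) we obtain the estimates for $\delta(u(\zeta))$, as well as $\sigma(p_0,u(\zeta))\le C\delta_0$. Now (\ref{inbox}) and Lemma \ref{holder} complete the proof of (1).

The map $\xi\mapsto u(e^\xi)$ is defined on the disc with center $t$ and radius $t+1$. This gives the first bound in (2), and the second is symmetric.

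For (3), let $t=\log(M/\delta_0)$ with $M$ a large constant. If $T\le2t$, use (2). Otherwise (\ref{laur}), applied to a multiple of $u$, gives $\|u(e^t)-u(e^{T-t})\|\le C\delta_0/M$. By (1) this is less than half the distance from $u(e^t)$ to $\partial D$. So these two points are at Kobayashi distance at most $1$, and (2) applies again.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(3)$]
Fix $T_*$. Let $\Theta$ be the supremum of $d_D(u(1),u(e^T))$ over all $T\le T_*$ and all holomorphic maps $u:A_T\to D$. It is finite by Lemma \ref{ann} (2). We will bound it by a constant. All constants below are independent of $T_*$ and $\Theta$, and we may assume that $\Theta$ is large.

Choose $T\le T_*$ and $u$ with $d_D(u(1),u(e^T))\ge\Theta-1$. By Lemma \ref{ann} (2) and (3), both $T$ and $\log(1/\delta_0)$ are at least $e^\Theta/C$. In particular $T\ge4\Theta$ and $\delta_0^\theta\le e^{-2\Theta}$. With $x$ as in Lemma \ref{ann}, define
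$$v=u-\tfrac12(1-e^{-\Theta})\,\delta_0\,\nu_x .$$
Where $\tau(\zeta)\ge2\Theta-1$, formula (\ref{tay}) and Lemma \ref{ann} (1) give
$$\delta(v(\zeta))=\delta_0\bigl(e^{-\Theta}+O(e^{-2\Theta})\bigr)\asymp e^{-\Theta}\delta_0 .$$
So $\zeta\mapsto v(e^{2\Theta}\zeta)$ maps $A_{T-4\Theta}$ into $D$. Put
$$p=u(e^{2\Theta}),\quad q=u(e^{T-2\Theta}),\quad p'=v(e^{2\Theta}),\quad q'=v(e^{T-2\Theta}).$$
By the definition of $\Theta$, we have $d_D(p',q')\le\Theta$.

Let $H=\frac12\log(1/\delta_0)$. By Lemma \ref{push}, the distances from $o$ to $p$ and $q$ are $H+O(1)$, and those from $o$ to $p'$ and $q'$ are $H+\Theta/2+O(1)$. By the same lemma, $d_D(p,p')$ and $d_D(q,q')$ are at most $\Theta/2+C$. Consequently
$$(p|p')\ge H-C,\qquad(p'|q')\ge H-C,\qquad(q'|q)\ge H-C .$$
Two applications of (\ref{gro}) give $(p|q)\ge H-C$, that is, $d_D(p,q)\le C$. Adding the two ends of the annulus by Lemma \ref{ann} (2), we obtain
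$$\Theta-1\le\log(4\Theta+1)+C .$$
This bounds $\Theta$ independently of $T_*$.
\end{proof}

\subsection{Chains of annuli}
It remains to join any two points of a box by boundedly many annuli. The following lemma is an elementary one-variable form of the complex cellular parametrizations of G.~Binyamini and D.~Novikov \cite{BN}.

\begin{lem}\label{chain}
For all $n$ and $l$ there is $M\geq1$ with the following property. Let $P:\C^n\to\C^l$ be a polynomial map of degree at most $l$. Let $p,q$ lie in the same component of $\{\|P\|<1\}$, and let $E$ be the component of $\{\|P\|<M\}$ containing them. Let $d$ be a continuous pseudodistance on $E$ such that $d(u(1),u(e^T))\le1$ for all $T\geq 0$ and all holomorphic $u:A_T\to E$. Then $d(p,q)\le M$.
\end{lem}
\begin{proof}
Here ``bounded'' means bounded in terms of $n$ and $l$. Two points in a component of a semialgebraic set can be joined in it by a semialgebraic path whose complexity is bounded in terms of that of the set. This is a standard consequence of Hardt's triviality theorem \cite{Ha}. So $p$ and $q$ are joined by a path $\gamma$ in $\{\|P\|<1\}$ made of boundedly many pieces, on each of which the components of $\gamma$ and of $P\circ\gamma$ are branches of algebraic functions of bounded degree. We treat one piece.

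Let $S\subset\C$ consist of the endpoints of its parameter interval, the poles and branch points of these algebraic functions, and the zeros of those that are not identically zero. Its cardinality is bounded. Cut the interval at the real parts of the points of $S$, and then at the midpoints of the resulting intervals. After an affine change of parameter, it suffices to bound $d(\gamma(t),\gamma(1))$ uniformly for $t\in(0,1]$, assuming that $\dist(t,S)\ge t$ on $(0,1]$. We may then let $t\to0$ by continuity of $d$.

Let $\psi$ be a nonconstant component of $P\circ\gamma$. On a disc disjoint from $S$, each branch of $\psi$ has no zeros and takes every value a bounded number of times. The image of $\log\psi$ therefore contains no disc of large radius, and Bloch's theorem gives
$$|\psi'(t)/\psi(t)|\le C/\dist(t,S).$$
So $\|P\circ\gamma\|$ stays bounded when $\gamma$ is continued analytically from $(0,1]$ along any path of bounded length for the metric $|dt|/\dist(t,S)$. For $M$ large, this yields $d(\gamma(t),\gamma(t'))\le1$ in each of the following two cases, where $0<t<t'\le1$.
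\begin{itemize}
\item[(a)] $t'\le21t/20$. We use $u(\zeta)=\gamma(t+(t'-t)(\zeta-1))$ on $A_{\log2}$. The argument of $\gamma$ stays within $7t/20$ of $t$.
\item[(b)] No point of $S$ has modulus in $[e^{-J-1}t,e^{J+1}t']$, where $J$ bounds the number of branches of $\gamma$. For some $i\le J$, the map $u(\zeta)=\gamma(t\zeta^i)$ is single valued on $A_T$, where $e^{iT}=t'/t$. On this annulus $\dist(t\zeta^i,S)\ge|t\zeta^i|/2$, so every point is reached from $[t,t']$ by a path of bounded length.
\end{itemize}
The parameters whose logarithm is within $J+2$ of $\log|s|$ for some $s\in S\setminus\{0\}$ are covered by boundedly many intervals of type (a). The others form boundedly many intervals, whose compact subintervals are of type (b). The triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(4)$]
Let $F_x$ be the Taylor polynomial of $F$ at $x\in\partial D$, of a fixed degree exceeding $2/\theta$. Then $F-F_x=O(s^2)$ where $\|z-x\|=O(s^\theta)$. Put
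$$P(z)=c\left(\frac{z-x}{s^\theta},\ \frac{F_x(z)-F(x)}{\sqrt s},\ \frac{\langle F_x(z)-F(x),F(x)\rangle}{s}\right).$$
By Lemma \ref{holder}, we have $Q(x,s)\subset\{\|P\|<1\}$ for a small fixed $c>0$. Conversely, for $s$ small, the component $E$ of $\{\|P\|<M\}$ containing $x$ lies in $Q(x,L_1s)$ for a fixed $L_1$.

By Lemma \ref{push} (1), the translation $p\mapsto p^*=p+2L_1s\nu_x$ maps $E$ into $D$. By (3), Lemma \ref{chain} applies to a fixed multiple of $d_D(p^*,q^*)$. It gives a constant $C_1$ with
$$d_D(p^*,q^*)\le C_1\qquad(p,q\in Q(x,s)).$$

Let $B$ be the ball of center $p^*$ and radius $C_1+2$ for $d_D$. Since $p^*\in Q(x,4L_1s)$, we have $\delta(p^*)\le2\sigma(x,p^*)\le Cs$. By (\ref{ball}), $\sigma(p^*,\cdot)\le Cs$ on $B$, and therefore $\sigma(x,\cdot)\le Cs$ on $B$. As $B$ is connected, it lies in $Q(x,Ls)$ for a fixed $L\ge8L_1$.

Join $p^*$ to $q^*$ by a path of length less than $C_1+1$ in $D$. A holomorphic disc in $D$ centered on this path maps $\Delta_{\tanh1}$ into $B$. Hence
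$$d_{Q(x,Ls)}(p^*,q^*)\le(C_1+1)\coth1 .$$
Finally, the disc $\{p+t\nu_x:|t|<4L_1s\}$ lies in $Q(x,8L_1s)$ by Lemma \ref{push} (1). So $p$ is at bounded distance from $p^*$ in $Q(x,Ls)$, and the same holds for $q$ and $q^*$. This proves (4) and completes the proof of Theorem A.
\end{proof}

\end{document}
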